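# The optimal constant in the entropy sumset inequality and the scaling exponent of polar codes over large prime alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami and Velingker proved a conditional entropy sumset inequality on $\mathbb Z_q$, $q$ prime, with a constant $\alpha(q)\ge q^{-O(1)}$, and asked for its true behaviour. We prove that $\alpha(q)=2/\log_2q+O(1/q)$, using a half-bit entropy power inequality with exponentially small error. We also show that the worst-case scaling exponent of Arıkan's polar codes over $\mathbb Z_q$ is asymptotic to $\frac{8\ln 2}{\pi^2}(\log_2q)^2$.

## 1. Introduction

Throughout, $q$ is prime, entropies are in nats and unnormalized, and
$$L=\ln q,\qquad s=\tfrac12\ln2 .$$
The letters $C,c$ denote positive absolute constants that may change from line to line.

A *source* is a pair $W=(X;Y)$ of discrete random variables with $X\in\mathbb Z_q$. Put $H(W)=H(X|Y)$. From two independent copies form
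$$W^-=(X_1+X_2;\,Y_1,Y_2),\qquad W^+=(X_2;\,X_1+X_2,Y_1,Y_2).$$
By the chain rule, $H(W^\mp)=H(W)\pm\Delta(W)$, where $\Delta(W)\ge0$. Let $\alpha(q)$ be the largest constant such that every source satisfies
$$\frac{\Delta(W)}L\ \ge\ \alpha(q)\,\frac{H(W)}L\Big(1-\frac{H(W)}L\Big).$$
This is the inequality of the main theorem of Guruswami and Velingker [7].

Its purpose is the analysis of polar codes [1]. Let $W_0=W$ and $W_{n+1}=W_n^\pm$, with independent fair signs. The $N=2^n$ outcomes of $W_n$ are the sources $(U_i;U_{<i},Y_1,\dots,Y_N)$, where $(U_i)$ is Arıkan's transform of $N$ copies of $X$. A polar source code stores the $U_i$ with $i$ in a set $I$. The successive cancellation decoder replaces each missing $U_i$ by its most likely value given the side information and the earlier estimates.

Let $\operatorname{gap}_n(W)$ be the least value of $|I|/N-H(W)/L$ among sets $I$ with block error probability at most $1/N$. The worst-case *scaling exponent* $\mu(q)$ is the infimum of the $\mu>0$ such that every source satisfies $\operatorname{gap}_n(W)\le C_{W,\mu}N^{-1/\mu}$ for all $n$.

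### Previous results

Guruswami and Velingker showed that $q^{-O(1)}\le\alpha(q)\le O(1/\log q)$ and asked for the asymptotics [7, Remark 1].

Without side information, Tao [13] proved an asymptotic half-bit gain for i.i.d. summands in torsion-free groups. Gavalakis, Goh and Kontoyiannis [4] proved the analogue in $\mathbb Z_q$. The best general bound I know is due to Wang [14]: for independent $X_1,X_2\in\mathbb Z_q$, with $M=\max_i H(X_i)$ and $K=L-M$ both large,
$$H(X_1+X_2)\ge\frac{H(X_1)+H(X_2)}2+s-O\Big(\frac1M+\frac{\ln K}K\Big).\tag{1}$$
Wang asks for the optimal error rates.

One can combine (1) with a result of Green, Manners and Tao [6], by the argument of Section 3, to obtain
$$\alpha(q)=\frac2{\log_2q}+O\Big(\frac{\ln L}{L^2}\Big).$$
With Section 4, the same inputs would give the leading term of our upper bound on $\mu(q)$. I have not seen either consequence stated, but I take them as the benchmark.

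Finiteness of $\mu(q)$ is proved in [7], through a contraction factor $1-q^{-O(1)}$ per step, and is extended to general kernels in [2]. There are numerical bounds for $q=2$ [8, 10] and for some other small primes [5]. I know of no earlier lower bound on $\mu(q)$ that tends to infinity.

### New results

**Theorem 1.** There are absolute constants $C,c>0$ such that the following hold with
$$\varepsilon(x)=C(1+x)e^{-2x}+C\exp\big(-c\,e^{2(L-x)}\big).$$

(a) If $X_1,X_2\in\mathbb Z_q$ are independent and $\bar H=\frac12(H(X_1)+H(X_2))$, then $H(X_1+X_2)\ge\bar H+s-\varepsilon(\bar H)$.

(b) Every source satisfies $\Delta(W)\ge s-\varepsilon(H(W))$.

(c) The optimal constant is
$$\alpha(q)=\frac2{\log_2q}+O\Big(\frac1q\Big).$$

Thus the two errors in (1) become exponentially and doubly exponentially small, and side information is allowed. The second error has the optimal form (see the remark in Section 3). I do not claim this for the first. Letting $q\to\infty$ gives (a) for finitely supported integer variables, with only the first error term.

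**Theorem 2.** Let $c_*=8\ln2/\pi^2=0.5618\ldots$. As $q\to\infty$ through the primes,
$$(c_*-o(1))(\log_2q)^2\ \le\ \mu(q)\ \le\ c_*(\log_2q)^2+O(1).$$
The lower bound holds for a discrete Gaussian source without side information.

The constant $c_*$ comes from the survival rate of a random walk with steps $\pm s$ on $[0,L]$. The difficulty in the lower bound is that $n\to\infty$ with $q$ fixed, so deviations from Gaussian behaviour must be prevented from accumulating.

### Tools

Besides textbook facts, including the inequalities of Pinsker, Fano and Berry–Esseen, we use two results.

**Pollard's theorem** [11]. If $A,B\subseteq\mathbb Z_q$ and $t$ is an integer with $0\le t\le\min(|A|,|B|)$, then
$$\sum_x\min(t,1_A*1_B(x))\ge t\min(q,|A|+|B|-t).$$

**Green–Manners–Tao** [6, Proposition 1.3]. For independent finitely supported variables in an abelian group, let $d_{\rm ent}(X,X')=H(X-X')-\frac12H(X)-\frac12H(X')$. There is an absolute $\epsilon_0>0$ such that, if $d_{\rm ent}(X,X')\le\epsilon_0$, then $d_{\rm ent}(X,U)\le12\,d_{\rm ent}(X,X')$ for $U$ uniform on some finite subgroup.

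Several ideas are borrowed. Deducing majorization from Pollard's theorem follows Lev and Madiman–Wang–Woo (see [9]). We use Rioul's transport proof of the entropy power inequality [12] and keep its remainder term, as Courtade, Fathi and Pananjady [3] do. Section 4 adapts the test-function method of [8, 10].

We write $h$ for differential entropy, $\phi_\sigma$ for the $N(0,\sigma^2)$ density, and $\phi=\phi_1$.

## 2. Proof of Theorem 1(a)

Let $p_i$ be the law of $X_i$, and put $m_i=\max p_i$ and $m=\max(m_1,m_2)$. Let $F_i$ be the density on $[-q/2,q/2]$ that equals the $j$th largest value of $p_i$ when $(j-1)/2\le|x|<j/2$. Take independent $\zeta_i\sim F_i$, so that $h(\zeta_i)=H(X_i)$. Let $S=\zeta_1+\zeta_2$, and let $\bar S\in[-q/2,q/2)$ be its reduction modulo $q$.

We bound the losses in passing from $X_1+X_2$ to $\bar S$ and then to $S$. The remainder in the continuous entropy power inequality will pay for both.

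**Lemma 3.** $H(X_1+X_2)\ge h(\bar S)-\frac{m^2}4\ln\frac{4e}m$.

*Proof.* First consider sets $A,B\subseteq\mathbb Z_q$ of sizes $a,b\ge1$. Let $[x]$ be the point of the interval $J=[(a+b-q)_+,\min(a,b)]$ nearest to $x$. Define
$$k(v)=\Big[\frac{a+b-v}2\Big]\quad(0\le v\le q),\qquad r_j=\Big[\Big\lceil\frac{a+b-j}2\Big\rceil\Big]\quad(1\le j\le q).$$
On $\mathbb R/q\mathbb Z$, the convolution of the indicators of centred arcs of lengths $a$ and $b$ is $k(2|x|)$, for $|x|\le q/2$.

The sequence $(r_j)$ is the decreasing arrangement of the convolution of two discrete intervals of sizes $a,b$. It has sum $ab$, and $\sum_j\min(t,r_j)=t(a+b-t)$ for integers $t\in J$. The function $1_A*1_B$ also has sum $ab$ and takes integer values in $J$. So Pollard's theorem says that $(r_j)$ majorizes $1_A*1_B$.

On each interval $[i-1,i]$, the function $k$ is either constant or has slope $-1/2$. In the first case $r_i=\int_{i-1}^ik$. The intervals of the second kind are consecutive, and on them $r_i-\int_{i-1}^ik$ alternates between $1/4$ and $-1/4$. Hence
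$$k(j)\le r_j,\qquad \sum_{i\le j}r_i\le\int_0^jk+\frac14 .$$

Now take $A=\{p_1>u_1\}$ and $B=\{p_2>u_2\}$, and integrate over $0<u_i<m_i$. This turns $k$ and $r$ into a nonincreasing density $K$ on $[0,q]$ and a nonincreasing probability vector $R$, both bounded by $m$. The density of $\bar S$ is $K(2|x|)$. The vector $R$ majorizes $p_1*p_2$, so $H(X_1+X_2)\ge H(R)$. Moreover,
$$K(j)\le R_j,\qquad\sum_{i\le j}R_i\le\int_0^jK+\frac{m^2}4.\tag{2}$$

Put
$$E(t)=\int_0^q\min(K,t)-\sum_j\min(R_j,t)=\sum_j(R_j-t)_+-\int_0^q(K-t)_+ .$$
The first inequality in (2) gives $E(t)\le t$ by telescoping. The second gives $E(t)\le m^2/4$. Also $E(t)=0$ for $t\ge m$. Since $y-y\ln y=\int_0^1\min(y,t)\,dt/t$ for $0\le y\le1$,
$$h(\bar S)-H(R)=\int_0^1E(t)\frac{dt}t\le\int_0^m\min\Big(1,\frac{m^2}{4t}\Big)dt=\frac{m^2}4\ln\frac{4e}m.\qquad\square$$

**Lemma 4.** With $\pi_i=\mathbb P(|\zeta_i|>q/8)$, we have $h(\bar S)\ge h(S)-2(\pi_1+\pi_2)$.

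*Proof.* The loss $h(S)-h(\bar S)$ equals $H(S-\bar S\mid\bar S)$. Given $\bar S$, the carry $S-\bar S$ almost surely takes at most two values.

Let $B$ be the indicator of $\{S\ne\bar S,\ |\bar S|\le q/4\}$. This event forces $|S|\ge3q/4$, and hence $|\zeta_1|,|\zeta_2|\ge q/4$. Its probability is therefore at most $\pi_1\pi_2$. A Bernoulli($t$) variable has entropy at most $2\sqrt t$, so $H(B)\le\pi_1+\pi_2$.

Given $B$ and $\bar S$, the carry is determined unless $|\bar S|>q/4$. That event has probability at most $\pi_1+\pi_2$, so it contributes at most $(\pi_1+\pi_2)\ln2$. $\square$

**The transport remainder.** Since $H(X_1+X_2)\ge\max_iH(X_i)$, we may assume that $|H(X_i)-\bar H|\le s$.

Write $\zeta_i=T_i(G_i)$, with $G_1,G_2$ independent standard normals and $T_i$ increasing. Each $T_i$ is odd, continuous and piecewise smooth, with $T_i'=\phi/(F_i\circ T_i)$. Set
$$\tau=e^{\bar H}/\sqrt{2\pi e},\qquad\Lambda_i=\ln\big(T_i'(G_i)/\tau\big).$$
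A change of variables gives $\mathbb E\Lambda_i=H(X_i)-\bar H$.

Write $G_{1,2}=(G\pm G')/\sqrt2$, with $G,G'$ independent standard normals. Given $G'$, the sum $S$ is an increasing function of $G$. Therefore
$$h(S)\ge h(S|G')=h(G)+\mathbb E\ln\frac{T_1'(G_1)+T_2'(G_2)}{\sqrt2}=\bar H+s+\mathcal R,\tag{3}$$
where $\mathcal R=\mathbb E\ln\cosh\frac{\Lambda_1-\Lambda_2}2$.

By independence and Jensen's inequality, $\mathcal R\ge\mathbb E\ln\cosh\frac{\Lambda_1-\mathbb E\Lambda_2}2$, and likewise with the indices exchanged. Since $|\mathbb E\Lambda_i|\le s$ and $\ln\cosh\frac{20-s}2>9$,
$$\mathbb P(|\Lambda_i|\ge20)\le\mathcal R/9.\tag{4}$$

**The loss in Lemma 3.** Choose $i$ with $m=m_i$. The event $|\zeta_i|<1/2$ has probability $m$, and on it $T_i'(G_i)\le1/m$. If $m\ge e^{20}/\tau$, then (4) gives $m\le\mathcal R/9$, and the loss is at most $m$. Otherwise $m\le Ce^{-\bar H}$, and we use $\ln(1/m)\le\bar H$. In both cases
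$$\frac{m^2}4\ln\frac{4e}m\le\frac{\mathcal R}9+C(1+\bar H)e^{-2\bar H}.\tag{5}$$

**The loss in Lemma 4.** Suppose $\pi_i>0$, and let $z_1=T_i^{-1}(q/8)$. Then $\pi_i=2\bar\Phi(z_1)\le e^{-z_1^2/2}$, where $\bar\Phi$ is the normal tail. If $T_i'\le2e^{20}\tau$ almost everywhere on $[0,z_1]$, then $z_1\ge cq/\tau$.

Otherwise $T_i'(z_0)>2e^{20}\tau$ for some $z_0\in[0,z_1]$. Choose $z_2>z_0$ with $\phi(z_2)=\phi(z_0)/2$. The function $T_i'/\phi$ is nondecreasing on $[0,\infty)$, so $T_i'\ge e^{20}\tau$ on $[z_0,z_2]$. The Mills ratio $\bar\Phi/\phi$ is decreasing, so $\bar\Phi(z_2)\le\bar\Phi(z_0)/2$. By symmetry,
$$\mathbb P(\Lambda_i\ge20)\ge\bar\Phi(z_0)\ge\pi_i/2.$$
In either case, (4) gives
$$\pi_i\le2\mathcal R/9+\exp\big(-ce^{2(L-\bar H)}\big).\tag{6}$$

By (5) and (6), the two losses total at most $\mathcal R+\varepsilon(\bar H)$. With (3), this proves Theorem 1(a). $\square$

## 3. Proof of Theorem 1(b) and (c)

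Let $X_y$ have the law of $X$ given $Y=y$. Write $H_y=H(X_y)$, $H=H(W)$ and $\Delta=\Delta(W)$. For independent summands put
$$d_{yz}=H(X_y+X_z)-\tfrac12(H_y+H_z)\ \ge\ \tfrac12|H_y-H_z|.$$
If $y,z$ are independent copies of $Y$, then $\Delta=\mathbb Ed_{yz}$. Hence $\mathbb E|H_y-H|\le2\Delta$.

**Part (b).** Assume $\Delta\le s$. Then the set $\{|H_y-H|\le4s\}$ has probability at least $1/2$. Let $b$ be the probability of $\{|H_y-H|>8s\}$. Pairs with one member in each of these sets have probability at least $b$, and they satisfy $d_{yz}\ge2s$.

By (a), pairs with neither member in the second set satisfy $d_{yz}\ge s-\varepsilon^*$, where $\varepsilon^*$ is the maximum of $\varepsilon$ on $[H-8s,H+8s]\cap[0,L]$. Thus
$$\Delta\ge(1-b)^2(s-\varepsilon^*)+2sb\ge s-\varepsilon^*.$$
Changing $C$ and $c$ gives (b). $\square$

**A bound near the endpoints.** Let $\varphi(x)=\min(1,x,L-x)$. The only subgroups of $\mathbb Z_q$ are $\{0\}$ and $\mathbb Z_q$. Their uniform laws are at $d_{\rm ent}$-distances $H_y/2$ and $(L-H_y)/2$ from $X_y$. Applying the Green–Manners–Tao result to $X_y$ and $-X_z$ gives $d_{yz}\ge c\,\varphi(H_y)$. Since $\varphi$ is 1-Lipschitz, $\varphi(H)\le\mathbb E\varphi(H_y)+2\Delta$. Therefore
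$$\Delta\ge c\min(1,H,L-H).\tag{7}$$

**Part (c), lower bound.** We may assume $q$ is large. Write $H=L/2+x$. Since $4s/L=2/\log_2q$, it suffices to prove
$$\Delta\ge s\,(1-4x^2/L^2)(1-CL/q).$$
Fix an absolute $R\ge1$ such that $\varepsilon\le s/4$ on $[R,L-R]$. There are four ranges.

- If $|x|\le1$, then $\varepsilon(H)=O(L/q)$, and (b) suffices.
- If $1\le|x|\le L/4$, then $\varepsilon(H)=O(Lq^{-1/2})\le4sx^2/L^2$, and (b) suffices.
- If $L/4\le|x|\le L/2-R$, then $\varepsilon(H)\le s/4\le4sx^2/L^2$, and (b) suffices.
- If $d=L/2-|x|\le R$, then (7) gives $\Delta\ge cd/R\ge4sd/L\ge s(1-4x^2/L^2)$.

**Part (c), upper bound.** Let $\Gamma$ be the source without side information given by
$$\mathbb P(X=x)\propto e^{-\pi ex^2/q}\qquad(x\in\mathbb Z,\ |x|<q/2).$$
By Poisson summation, up to errors $O(e^{-cq})$, the normalizing sum is $\sqrt{q/e}$, the variance is $q/(2\pi e)$, and $H(\Gamma)=L/2$.

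An integer variable of variance $v$ has entropy at most $\frac12\ln(2\pi e(v+\frac1{12}))$, and reduction modulo $q$ does not increase entropy. Applied to $X_1+X_2$, this gives $\Delta(\Gamma)\le s+O(1/q)$. Hence $\alpha(q)\le4s/L+O(1/(qL))$. $\square$

**Remark.** The second term of $\varepsilon$ is optimal apart from its constants. Let $G$ be standard normal, and let $X$ be the nearest integer to $q\tau G$, reduced modulo $q$. For fixed small $\tau$ and $q\to\infty$, we have $e^{2(L-H)}\asymp\tau^{-2}$ and
$$\Delta\to s-w(\sqrt2\tau)+w(\tau),$$
where $w(\tau)$ is the entropy of the nearest integer to $\tau G$ given $\tau G\bmod1$. The quantity $w(\tau)$ lies between the optimal guessing error $\mathbb P(|\tau G|>1/2)$ and the unconditional entropy of that integer. Both are $\exp(-(1+o(1))/(8\tau^2))$ as $\tau\to0$.

## 4. The upper bound in Theorem 2

Write $H=H(W)$ and $d=\min(H,L-H)$. There is an absolute $B\ge1$ such that
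$$\Delta(W)\ge g:=\frac{sd}{\sqrt{d^2+B}}.$$
Indeed, for $d$ above an absolute threshold, $\varepsilon(H)\le Ce^{-d}\le s/(2d^2+2)\le s-g$ for every $B\geq 1$. Below that threshold, use (7) and take $B$ large.

Put $\omega=\pi/L$, $\beta=1/(1+B\omega^2)$ and $\psi(x)=\sin^\beta(\omega x)$. The function $\psi$ is concave on $[0,L]$. If $d=0$, then $\Delta=0$. If $d>0$, put $y=\tan(\omega g)\cot(\omega d)\in[0,1]$. By concavity we may replace $\Delta$ by $g$, which gives
$$\frac{\psi(H+\Delta)+\psi(H-\Delta)}{2\psi(H)}\le\cos^\beta(\omega g)\,\frac{(1+y)^\beta+(1-y)^\beta}2 .$$
By the binomial series, the last fraction is at most $1-\beta(1-\beta)y^2/2$. Using $\cos t\le e^{-t^2/2}$ and $\tan t\ge t$ on $[0,\pi/2)$, the right side is at most
$$\exp\Big(-\frac{\beta\omega^2g^2}2\big[1+(1-\beta)\cot^2(\omega d)\big]\Big).$$
The bracket equals $\beta+(1-\beta)/\sin^2(\omega d)$, which is at least $\beta(1+B/d^2)=\beta s^2/g^2$. Consequently
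$$\mathbb E\,\psi(H(W_n))\le\lambda^n,\qquad\lambda=e^{-\beta^2\omega^2s^2/2}.\tag{8}$$
Note that $\lambda>3/4$, because $\beta\omega\le1/2$.

To pass to codes, let $p_y$ be the law of $X_y$ and set
$$Z(W)=\sum_{t\ne0}Z_t(W),\qquad Z_t(W)=\mathbb E\sum_x\sqrt{p_Y(x)p_Y(x+t)}.$$
Thus $1+Z=\mathbb E(\sum_x\sqrt{p_Y(x)})^2$. We use the following standard facts.

- $Z(W^+)\le Z(W)^2$, because $Z_t(W^+)=Z_t(W)^2$.
- $1+Z(W^-)\le(1+Z(W))^2$, by subadditivity of the square root.
- The optimal error probability for guessing $X$ from $Y$ is at most $Z$.
- $H\le Z\le q\sqrt H$. The first bound follows from $H(p)\le2\ln\sum\sqrt p$. The second follows from Cauchy–Schwarz and $1-\sum p^2\le H(p)$.

Fix $0<a\le1/10$. Put $z_0=4^{-1/a}$, $x_0=(z_0/q)^2$ and $\chi=Z^a1_{Z\le z_0}$. Constants $C'$ may depend on $q$ and $a$.

If $Z(W)\le z_0$, the average of $\chi(W^\pm)$ is at most $\frac12(3^a+z_0^a)\chi(W)\le\frac34\chi(W)$. If $Z(W)>z_0$ and one of $W^\pm$ has $Z\le z_0$, then $x_0\le H(W)\le(L+z_0)/2\le3L/4$, so $\psi(H(W))\ge1/C'$. By (8),
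$$\mathbb E\chi(W_{n+1})\le\tfrac34\mathbb E\chi(W_n)+C'\lambda^n.$$
It follows that $\mathbb E\chi(W_n)\le C'\lambda^n$.

Store the indices with $Z>N^{-2}$. By the union bound, the block error probability is at most $1/N$. Since $1_{x\ge x_0}\le x/L+C'\psi(x)$ on $[0,L]$ and $\mathbb EH(W_n)=H(W)$, the rate is at most
$$\mathbb P(H(W_n)\ge x_0)+N^{2a}\,\mathbb E\chi(W_n)\le\frac{H(W)}L+C'N^{2a}\lambda^n.$$
As $a$ can be arbitrarily small,
$$\mu(q)\le\frac{\ln2}{\ln(1/\lambda)}=\frac{8L^2}{\pi^2\ln2}\Big(1+\frac{B\pi^2}{L^2}\Big)^2=c_*(\log_2q)^2+O(1).\qquad\square$$

## 5. The lower bound in Theorem 2

In this section $q$ is large. Terms $o(1)$ tend to zero as $q\to\infty$, uniformly in the source and in the time $n$.

We introduce a distance $D$ from the Gaussian family. While $D$ stays small, the process started at $\Gamma$ has controlled fourth moments. This makes $D$ almost a supermartingale, and it makes a run of minus steps reduce $D$. These two facts yield a lower bound on the survival probability for all $n$.

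### 5.1 Distance from a Gaussian

Let $\|\cdot\|$ be the distance to $0$ in $\mathbb R/q\mathbb Z$. For each $y$, choose $a(y)\in\mathbb R/q\mathbb Z$ minimizing $\mathbb E\|X_y-a(y)\|^2$. Let $\xi\in[-q/2,q/2)$ represent $X-a(Y)$. Minimality implies $\mathbb E[\xi|Y]=0$. Define
$$\sigma^2(W)=\mathbb E\xi^2+\tfrac1{12},\qquad D(W)=\tfrac12\ln(2\pi e\,\sigma^2(W))-H(W).$$

Let $U$ be an independent uniform variable on $[-\frac12,\frac12]$, and let $f_y$ be the density of $\xi+U$ given $Y=y$. Then
$$D(W)=\mathbb E\,\mathrm{KL}(f_Y\|\phi_\sigma)\ge0,\qquad\mathbb E\|f_Y-\phi_\sigma\|_1\le\sqrt{2D(W)},\tag{9}$$
the second statement by Pinsker's inequality.

Using the centre $a(Y_1)+a(Y_2)$ shows that $\sigma^2(W^-)\le2\sigma^2(W)$. Hence
$$0\le D(W^-)\le D(W)+s-\Delta(W).\tag{10}$$

For $\delta\le10^{-3}$, call $W$ *$\delta$-good* if $D(W)\le\delta$ and $\sqrt L\le H(W)\le L-\sqrt L$. By the definition of $D$, Theorem 1(b) and (10), a $\delta$-good source satisfies
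$$e^{H(W)}/5\le\sigma(W)\le e^{H(W)},\qquad s-o(1)\le\Delta(W)\le s+\delta.\tag{11}$$

### 5.2 Tails do not accumulate

Let $b_y(r)$ be the minimum of $\mathbb P(X_y\notin I)$ over closed arcs $I$ of length at most $r$. Put $\Theta_W(r)=\mathbb E\sqrt{b_Y(r)}$. This is nonincreasing in $r$ and at most $1$.

**Lemma 5.** For every source and every $r>0$:

(i) $\Theta_{W^-}(2r)\le2\Theta_W(r)$;

(ii) $\Theta_{W^+}(2r)\le3\Theta_W(r)^2$;

(iii) $\Theta_{W^{----}}(3r)\le16\Theta_W(r)+120\Theta_W(r/16)^2$.

*Proof.* Condition on the side information $y_i$ of each copy. Let $I_i$ be an arc attaining $b_i=b_{y_i}(r)$. In each part, we finish by averaging over the independent $y_i$.

(i) The sum misses the arc $I_1+I_2$ with probability at most $b_1+b_2\le(\sqrt{b_1}+\sqrt{b_2})^2$.

(ii) Split $P(v)=\mathbb P(X_1+X_2=v)$ as $P_{00}+P_{01}+P_{10}+P_{11}$, where a $1$ in position $i$ means $X_i\notin I_i$. Let $b(v)$ be the least conditional probability, given that the sum is $v$, that $X_2$ misses an arc of length at most $2r$.

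If the arcs $v-I_1$ and $I_2$ meet, their union gives $Pb\le P_{11}$. If they are disjoint, then $P_{00}=0$, and the better of the two gives $Pb\le\min(P_{01},P_{10})+P_{11}$. In both cases
$$P^2b\le2P_{01}P_{10}+2PP_{11}.$$
The sums of $P_{01},P_{10},P_{11}$ over $v$ are at most $b_2,b_1,b_1b_2$. By Cauchy–Schwarz, $\sum_vP(v)\sqrt{b(v)}\le2\sqrt{2b_1b_2}$.

(iii) We may assume $3r<q$. There are 16 summands. Let $J_i$ be an arc attaining $b_i'=b_{y_i}(r/16)$. Consider the event that every $X_i$ lies in $I_i$ and at most one $X_i$ lies outside $J_i$. It fails with probability at most $\sum_ib_i+\sum_{i<j}b_i'b_j'$.

Lift each $I_i$ to a real interval. Two outcomes in the event differ by at most $r$ in two coordinates and by at most $r/16$ in the others. Their sums therefore differ by at most $3r$, so all these sums lie in one arc of length $3r$. Now take square roots termwise. $\square$

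**Lemma 6.** There are absolute constants $\delta_0\in(0,10^{-3}]$ and $A$ with the following property for large $q$. If $W_0=\Gamma,W_1,\dots,W_n$ is a path of the process consisting of $\delta_0$-good sources, then $W_n$ satisfies
$$\mathbb E\xi^4\le A\sigma^4.\tag{12}$$

*Proof.* Put $\ell_j=e^{H(W_j)}$ and $t_j(u)=\Theta_{W_j}(u\ell_j)$. Consider four consecutive steps. By (11), $\ell_{j+4}\ge\ell_j/5$ always, and $\ell_{j+4}\ge3.9\,\ell_j$ if all four are minus steps. If at least one is a plus step, parts (i) and (ii) of Lemma 5 give $\Theta_{W_{j+4}}(16r)\le3^7\Theta_{W_j}(r)^2$. Otherwise part (iii) applies. In either case
$$t_{j+4}(u)\le16\,t_j(1.3u)+3^7t_j(u/80)^2.\tag{13}$$

Next, $\Theta_W(r)^2\le\mathbb P(|\xi|>r/2)\le2\,\mathbb P(|\xi+U|>r/2)$. So (9) and (11) give
$$t_j(u)\le2e^{-u^2/16}+2\delta_0^{1/4}.\tag{14}$$
Finally, the Gaussian tails of $\Gamma$ and Lemma 5 give $t_j(u)\le27\,t_0(u/40)\le Ce^{-cu^2}$ for $j\le3$.

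Choose an absolute $u_0$ such that, for $u\ge u_0$, each of $Ce^{-cu^2}$, $2e^{-u^2/16}$ and $3^7(u/80)^{-40}$ is at most $u^{-20}/2$. Then choose $\delta_0$ with $2\delta_0^{1/4}\le(80u_0)^{-20}/2$. We claim that
$$t_j(u)\le u^{-20}\qquad(u\ge u_0,\ j\le n).$$
This holds for $j\le3$. For the induction step, use (14) when $u\le80u_0$. When $u\ge80u_0$, use (13) and $16\cdot1.3^{-20}<1/2$.

For the source $W_n$, let $a_0(y)$ be a point of a shortest arc carrying more than half the mass of $X_y$. If $b_y(r)<1/2$, this arc has length at most $r$ and meets the arc attaining $b_y(r)$. Thus in all cases
$$\mathbb P(\|X_y-a_0(y)\|>2r)\le2b_y(r)\le2\sqrt{b_y(r)}.$$
The claim now yields $\mathbb E\|X-a_0(Y)\|^4\le C\ell_n^4$.

By the minimality of $a(y)$ and Minkowski's inequality,
$$\|a(y)-a_0(y)\|\le2\big(\mathbb E\|X_y-a_0(y)\|^2\big)^{1/2}.$$
So $\mathbb E\xi^4\le81C\ell_n^4$, and (11) gives (12). $\square$

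### 5.3 Evolution of $D$

**Lemma 7.** If $W$ is $\delta_0$-good and satisfies (12), then
$$\tfrac12\big(D(W^-)+D(W^+)\big)\le D(W)+\eta,\qquad\eta=Ce^{-2\sqrt L}.$$

*Proof.* The side information of $W^+$ determines $\xi_1+\xi_2$ modulo $q$. Let $v\in[-q/2,q/2)$ be its representative, and use the centre $a(Y_2)+v/2$ for $X_2$.

If $|\xi_1|,|\xi_2|<q/4$, the error is $(\xi_2-\xi_1)/2$. The complementary event has probability $O(\sigma^4/q^4)$ by (12), and the error is always at most $q/2$. Hence
$$\sigma^2(W^+)\le\tfrac12\sigma^2\big(1+O(\sigma^{-2}+\sigma^2/q^2)\big).$$
Combine this with $\sigma^2(W^-)\le2\sigma^2$, the identity $H(W^-)+H(W^+)=2H(W)$, and (11). $\square$

**Lemma 8.** For every $\epsilon>0$ there is an integer $k\ge1$ with the following property for large $q$. If $W$ is $\delta_0$-good and satisfies (12), then the source obtained from $W$ by $k$ minus steps has $D\le\epsilon$.

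*Proof.* Put $M=2^k$, $\Sigma=\sigma\sqrt M$ and $j=\lfloor M^{1/4}\rfloor$. We take $M$ large first and then $q$ large. In particular $\sigma\ge M$ and $\Sigma/q=o(1)$.

Let $S=\xi_1+\dots+\xi_M$, and let $\mathbf Y$ be all the side information. Given $\mathbf Y$ and $\sum X_i$, the variable $S$ is known modulo $q$ and has at most $M+1$ possible values. Also $\mathbb P(|S|\ge q/2)=o(1)$. By Fano's inequality,
$$H\Big(\sum X_i\,\Big|\,\mathbf Y\Big)\ge H(S|\mathbf Y)-o(1).$$
After $k$ minus steps the parameter $\sigma$ is at most $\Sigma$. So it suffices to prove
$$H(S|\mathbf Y)\ge\tfrac12\ln(2\pi e\Sigma^2)-\epsilon/2.\tag{15}$$
We use the classical method of extracting a smooth component to obtain a local limit estimate.

*Step 1: a smooth component.* By (9), $\|f_Y-\phi_\sigma\|_1\le1/10$ with probability at least $1/2$. Take two such values $y_1,y_2$. The conditional law of $\xi_1+\xi_2$ lives on a translate of $\mathbb Z$, and its mass at a point $v$ of that translate is $f_{y_1}*f_{y_2}(v)$. Replacing each $f_{y_i}$ by $\min(f_{y_i},\phi_\sigma)$ shows that, for $|v|\le\sigma$,
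$$f_{y_1}*f_{y_2}(v)\ge\phi_\sigma*\phi_\sigma(v)-\tfrac1{10}\|\phi_\sigma\|_\infty\ge\frac1{6\sigma}.$$
So this law is a mixture in which the uniform law on $w=\lceil\sigma\rceil$ consecutive lattice points has weight $1/6$.

Group the first $2j^2$ summands into pairs. Reveal their side information, and reveal which pairs use this uniform component. This can only reduce entropy. The pairs use it independently, each with probability at least $1/24$. Except with probability $O(e^{-cj^2})$, at least $j$ of them do.

Let $S'$ be the sum of the other $M-2j^2$ summands, with side information $\mathbf Y'$. Let $Q$ be an independent sum of $j$ independent uniform variables on $\{1,\dots,w\}$. When at least $j$ pairs are uniform, dropping independent summands shows that the conditional entropy of $S$ is at least $H(S'+Q|\mathbf Y')$. Otherwise it is at least $H(W)\ge\ln\sigma$.

The density $g$ of $Q+U$ is unimodal. By Fourier inversion,
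$$\max g\le\int_{-1/2}^{1/2}\Big|\frac{\sin\pi wt}{w\sin\pi t}\Big|^jdt=O\Big(\frac1{\sigma\sqrt j}\Big).$$
So the function $g$ has total variation $O(M^{-1/8}/\sigma)$.

*Step 2: a local estimate.* Use (12) with the inequalities of Chebyshev and Markov. Outside a set of values of $\mathbf Y'$ of probability $O(M^{-1/16})$, the following two statements hold:

- the conditional variance $V$ of $S'$ satisfies $|V/\Sigma^2-1|\le M^{-1/4}$;
- the conditional third absolute moments of its summands add up to at most $M^{17/16}\sigma^3$.

Fix such a value of $\mathbf Y'$. The summands are independent and centred. By Berry–Esseen, $S'$ is within Kolmogorov distance $O(M^{-7/16})$ of $N(0,V)$. Integrate by parts against $g$, and use $|Q+U|=O(M^{-1/4}\Sigma)$. At every possible value $x$ of $S'+Q$ we get
$$\begin{aligned}\mathbb P(S'+Q=x)=\mathbb Eg(x-S')&=\mathbb E\phi_{\sqrt V}(x-Q-U)+O(M^{-9/16}/\sigma)\\&=\Sigma^{-1}\big(\phi(x/\Sigma)+O(M^{-1/16})\big).\end{aligned}$$
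Thus, for any fixed $\gamma>0$ and large $M$,
$$H(S'+Q)\ge\ln\Sigma-\mathbb E\ln\Big(\phi\Big(\frac{S'+Q}\Sigma\Big)+\gamma\Big).$$
The function $\ln(\phi+\gamma)$ is Lipschitz and of bounded variation. As $M\to\infty$, the expectation therefore converges uniformly to $\int\phi\ln(\phi+\gamma)$. This integral tends to $-\frac12\ln(2\pi e)$ as $\gamma\to0$.

For the excluded values of $\mathbf Y'$ we still have $H(S'+Q)\ge\ln w\ge\ln\sigma$. Since $\ln\sigma=\ln\Sigma-\frac12\ln M$, the exceptional cases of both steps cost $O(M^{-1/16}\ln M)$ in total. Taking $\gamma$ small and then $M$ large proves (15). $\square$

### 5.4 Survival for all times

Fix $0<\kappa<1/4$. Set $\delta=\min(\delta_0,\kappa/100)$ and $\delta'=\kappa^2\delta/100$. Take $k$ from Lemma 8 with $\epsilon=\delta'/4$. These parameters do not depend on $q$. Define
$$\omega=\frac{(1+\kappa)\pi}L,\qquad\theta=\frac{\omega^2s^2}2,\qquad u(x)=\kappa+\cos\big(\omega(x-L/2)\big),$$
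$$F(W)=u(H(W))-2\sqrt{D(W)/\delta}.$$

Since $\arcsin\kappa<\kappa\pi/2$, there is $c_\kappa>0$ such that, on $[0,L]$, the inequality $u(x)>0$ implies $\min(x,L-x)\ge c_\kappa L$. Hence $F\le0$ on every source that is not $\delta$-good. Also $F\le2$ everywhere. Section 3 gives $D(\Gamma)=O(1/q)$ and $H(\Gamma)=L/2+o(1)$, so $F(\Gamma)\ge1$.

Start the process at $\Gamma$. Write $H_n,D_n,\Delta_n$ for the values at $W_n$. Let $\rho$ be the first time at which $W_n$ is not $\delta$-good. By Lemma 6, Lemmas 7 and 8 apply at all times before $\rho$.

**Lemma 9.** Condition on a history up to a time $n<\rho$ with $F(W_n)>0$. Let $n'=\min(n+k,\rho)$. For large $q$,
$$\mathbb EF(W_{n'})\ge(1-k\theta)F(W_n).$$

*Proof.* Put $J=n'-n\le k$. The assumption gives $u(H_n)>0$ and $D_n<\delta/2$. Before $\rho$, each step changes the entropy by less than $1$. So during this block the process can stop being good only through $D>\delta$.

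For $n\le i<n'$, the conditional expectation of $u(H_{i+1})-u(H_i)$ is
$$-(1-\cos\omega\Delta_i)\,(u(H_i)-\kappa).$$
By (11), $|1-\cos\omega\Delta_i-\theta|\le(6\delta+o(1))\theta$. Also $u(H_i)=u(H_n)+o(1)$. The expected increment is therefore at least $\theta(\kappa/2-u(H_n))$. Summing over the block,
$$\mathbb Eu(H_{n'})\ge(1-k\theta)u(H_n)+\tfrac12\kappa\theta\,\mathbb EJ.\tag{16}$$
Lemma 7 gives
$$\mathbb ED_{n'}\le D_n+k\eta,\qquad\text{where }\sqrt{k\eta}=o(\theta).\tag{17}$$

*Case 1: $D_n\ge\delta'$.* With probability $2^{-k}$ the next $k$ signs are all minus. By (10) and (11), $D$ increases by at most $o(1)$ along this path, so the path stays good. By Lemma 8 it ends with $D_{n'}\le D_n/4$. Apply the identity
$$\sqrt x=\sqrt d+\frac{x-d}{2\sqrt d}-\frac{(\sqrt x-\sqrt d)^2}{2\sqrt d}$$
with $x=D_{n'}$ and $d=D_n$. With (17), it gives
$$\mathbb E\sqrt{D_{n'}}\le(1-2^{-k-3})\sqrt{D_n}+o(1)\le(1-k\theta)\sqrt{D_n}.$$
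Together with (16), this proves the lemma in this case.

*Case 2: $D_n<\delta'$.* By (17) and Markov's inequality, $\mathbb P(J<k)\le\mathbb P(D_{n'}>\delta)\le1/2$. So the last term of (16) is at least $k\kappa\theta/4$. By (17) and Jensen's inequality,
$$2\,\mathbb E\sqrt{D_{n'}/\delta}\le2\sqrt{D_n/\delta}+o(\theta)\le2(1-k\theta)\sqrt{D_n/\delta}+\tfrac15k\kappa\theta+o(\theta).$$
Subtract this from (16). $\square$

Let $M_j=\max(F(W_{\min(jk,\rho)}),0)$. Then $M_0\ge1$ and $M_j\le2\cdot1_{\rho>jk}$. Lemma 9 gives $\mathbb EM_{j+1}\ge(1-k\theta)\mathbb EM_j$. Therefore, for every $n$,
$$\mathbb P\big(\sqrt L\le H_n\le L-\sqrt L\big)\ge\mathbb P(\rho>n)\ge\tfrac12(1-k\theta)^{\lceil n/k\rceil}\ge\tfrac14N^{-\nu},\tag{18}$$
where
$$\nu=-\frac{\log_2(1-k\theta)}k=\frac{(1+\kappa)^2+o(1)}{c_*(\log_2q)^2}.$$

### 5.5 Conclusion

Consider a polar code for $\Gamma$ with stored set $I$ and block error probability at most $1/N$. Write $H^{(i)}=H(U_i|U_{<i})$.

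Whenever the block is decoded correctly, each omitted $U_i$ is guessed correctly from the true $U_{<i}$. By Fano's inequality, $H^{(i)}=O((n+L)/N)$ for $i\notin I$. In particular, for large $n$, every index counted in (18) belongs to $I$. Since $\sum_iH^{(i)}=NH(\Gamma)$,
$$\frac{|I|L}N-H(\Gamma)=\frac1N\sum_{i\in I}(L-H^{(i)})-\frac1N\sum_{i\notin I}H^{(i)}\ge\frac{\sqrt L}4N^{-\nu}-O\Big(\frac{n+L}N\Big).$$
For large $q$ we have $\nu<1$, so the first term dominates as $n\to\infty$. Thus $\mu(q)\ge1/\nu$. Letting $q\to\infty$ and then $\kappa\to0$ completes the proof of Theorem 2. $\square$

## References

1. E. Arıkan, Source polarization, *Proc. IEEE ISIT*, 2010.
2. J. Błasiok, V. Guruswami, P. Nakkiran, A. Rudra, M. Sudan, General strong polarization, ECCC TR18-027.
3. T. Courtade, M. Fathi, A. Pananjady, Wasserstein stability of the entropy power inequality for log-concave densities, arXiv:1610.07969.
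4. L. Gavalakis, M. K. Goh, I. Kontoyiannis, Entropy lower bounds and sum-product phenomena, arXiv:2604.20233.
5. D. Goldin, D. Burshtein, On the finite length scaling of $q$-ary polar codes, *IEEE Trans. Inform. Theory* 64 (2018); see also arXiv:1502.02925.
6. B. Green, F. Manners, T. Tao, Sumsets and entropy revisited, arXiv:2306.13403.
7. V. Guruswami, A. Velingker, An entropy sumset inequality and polynomially fast convergence to Shannon capacity over all alphabets, arXiv:1411.6993.
8. S. H. Hassani, K. Alishahi, R. Urbanke, Finite-length scaling of polar codes, arXiv:1304.4778.
9. M. Madiman, L. Wang, J. O. Woo, Entropy inequalities for sums in prime cyclic groups, arXiv:1710.00812.
10. M. Mondelli, S. H. Hassani, R. Urbanke, Unified scaling of polar codes: error exponent, scaling exponent, moderate deviations, and error floors, arXiv:1501.02444.
11. J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, *J. London Math. Soc.* (2) 8 (1974), 460–462.
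12. O. Rioul, Yet another proof of the entropy power inequality, arXiv:1606.05969.
13. T. Tao, Sumset and inverse sumset theorems for Shannon entropy, arXiv:0906.4387.
14. H. Wang, Sharp high-entropy bounds for sums of independent discrete random variables, arXiv:2609.21459.
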